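\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}

\begin{document}

\title{Proof of the improved conjecture on multicritical points of spin glasses on hierarchical lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Ohzeki, Nishimori and Berker proposed to locate the multicritical point of a spin glass on a self-dual hierarchical lattice by setting the entropy of a renormalized bond equal to one half, and expected this equation to become exact after infinitely many renormalization steps.
We prove this for the $\pm J$ and Gaussian Ising models, with an explicit error bound that decreases exponentially in the number of steps.
The lattice need not be self-dual or planar.
We also prove that the Nishimori line has a single, continuous transition, near which the magnetization and the correlation length are bounded above and below by power laws.
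The main tool is a differential inequality on the Nishimori line which gains a fixed factor at each renormalization step near the transition.
It also gives a sharp optimal threshold for concatenated CSS codes under bit flips.
\end{abstract}

\maketitle

\section{Introduction}
Few transition points of spin glasses are under analytical control outside the mean-field theory.
The multicritical point is a promising case, because the gauge symmetry supplies exact identities on the Nishimori line.\cite{HN81,HNbook}
Duality and the replica method led to the conjecture that, on a self-dual lattice, the binary entropy of the bond distribution equals $1/2$ at this point.\cite{NN,MNN,TSN}

Hierarchical lattices,\cite{BO} on which renormalization is exact, have been used to test this conjecture, and small deviations were found.\cite{HB,ONB}
Ohzeki, Nishimori and Berker then proposed to impose the entropy condition on the renormalized bond.\cite{ONB,NO}
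One step of renormalization reproduced their numerical data for the quenched systems on self-dual lattices.
They expected the limit of infinitely many steps to be exact, on the assumption that the flow approaches a single curve through an unstable fixed point.
The method was later adapted to regular lattices\cite{O09,OJ} and compared with precise simulations.\cite{WDZ}
To our knowledge, its convergence has not been proved, and no error bound has been given.

Convergence cannot follow from monotonicity alone, since the paramagnetic and ferromagnetic phases might be separated by an interval of critical points.
Such an interval is believed to exist on the Nishimori line of the clock models with five or more states on the square lattice.\cite{MT}
Rigorous studies of hierarchical spin glasses have addressed other questions.
Spin-glass order on diamond lattices was proved by Collet and Eckmann for very many branches,\cite{CE} and recently by Pei for few branches.\cite{Pei}
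Kamphorst constructed a mixed ferromagnetic--spin-glass fixed point for sufficiently many branches.\cite{Kam}
That result is local and does not follow the flow from a given initial distribution.

In this paper we prove that the improved conjecture converges to the exact location at an exponential rate.
We do not use replicas, a large branching number, or any assumption about fixed points.
The argument extends the inequality of Moore and Shannon for percolation networks\cite{MS} to frustrated systems on the Nishimori line, and then uses a local gauge transformation to gain a factor larger than one at every scale.

Section II defines the model and states the results.
Section III derives identities for the contribution of one bond, and Sec.~IV proves the differential inequality.
We locate the multicritical point in Sec.~V and study its neighborhood in Sec.~VI.
Section VII treats many-body interactions, and Sec.~VIII discusses what remains open.

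\section{Model and Conjecture}
We consider Ising spins $\sigma_v=\pm1$ with the Boltzmann factor $\exp(\sum_jK_js_j)$, where $s_j=\sigma_u\sigma_v$ for the bond $j=(u,v)$.
The couplings $K_j=\beta J_j$ are independent.
Thermal and configurational averages are written $\langle\cdots\rangle$ and $\E$.

On the Nishimori line of the $\pm J$ model, $K_j=K_p$ with probability $p>1/2$ and $K_j=-K_p$ otherwise, where $\tanh K_p=2p-1$.
On that of the Gaussian model, the mean and variance of $K_j$ both equal $\kappa=J_0^2/J^2$.
We parametrize the line by the real number
\begin{equation}
y=\ln\sinh^2K_p\quad(\pm J),\qquad y=\ln\kappa\quad({\rm Gaussian}).
\end{equation}
As usual, the multicritical point means the transition point on this line.

The unit cell is a finite connected graph with $N$ bonds and two terminals L and R. We assume that
\begin{itemize}
\item[(i)] every bond lies on a self-avoiding path between the terminals;
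\item[(ii)] the distance $b$ between the terminals is at least two;
\item[(iii)] the removal of one bond never separates the terminals.
\end{itemize}
The diamond cells, their duals, and the self-dual cells of Ref.~\onlinecite{ONB} are examples.
Let $z$ be the largest number of bonds that meet at an inner site of the cell.
The lattice $\Gamma_0$ is a single bond, and $\Gamma_{r+1}$ is the cell with every bond replaced by a copy of $\Gamma_r$.

Put $S=\sigma_{\rm L}\sigma_{\rm R}$.
The renormalized coupling $K^{(r)}$ is defined by $\tanh K^{(r)}=\langle S\rangle$ on $\Gamma_r$.
Thus $\tanh K^{(r+1)}$ is the value of $\langle S\rangle$ on the cell whose bonds carry independent copies of $K^{(r)}$.
We follow three averages,
\begin{equation}
q_r=\E\tanh K^{(r)},\qquad
H_r=\E\log_2\big(1+{\rm e}^{-2K^{(r)}}\big),\qquad
B_r=\E\,{\rm e}^{-K^{(r)}}.
\label{three}
\end{equation}
The conjecture at step $r$ reads
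\begin{equation}
H_r(y)=\frac12 .
\label{conj}
\end{equation}
The case $r=0$ is the conventional conjecture.
Reference~\onlinecite{ONB} uses $r=1$ and expects the limit $r\to\infty$ to be exact.

Our constants are determined by two polynomials.
Let $f(q)$ be the probability that the terminals of the cell are connected when each bond is retained independently with probability $q$.
Let $W(B)=\sum_\gamma B^{|\gamma|}$, where $\gamma$ runs over the inclusion-minimal sets of bonds that separate the terminals.
Choose any $q_*,B_*\in(0,1/2]$ such that
\begin{equation}
f(q)<q\quad(0<q<q_*),\qquad W(B_*)\le B_* .
\label{admissible}
\end{equation}
This is possible because $f(q)=O(q^2)$ by (ii) and $W(B)=O(B^2)$ by (iii). Define
\begin{equation}
\Lambda(B)=\Big(1-\frac{B^{2z-2}}{8}\Big)^{-1},\qquad \lambda=\Lambda(B_*)>1 .
\end{equation}

\begin{theorem}\label{T1}
For the $\pm J$ and Gaussian models on every cell satisfying {\rm (i)--(iii)}, there is a finite $y_c$ with the following properties.

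{\rm (a)} As $r\to\infty$, $q_r\to0$ for $y<y_c$ and $q_r\to1$ for $y>y_c$.
At $y=y_c$, we have $q_*\le q_r\le1-B_*^2$ for all $r$.

{\rm (b)} The equations $q_r=q_*$, $H_r=1/2$ and $B_r=B_*$ have unique solutions, denoted by $y_r^-$, $y_r$ and $y_r^+$.
The intervals $[y_r^-,y_r^+]$ are nested, the $r$th interval contains both $y_r$ and $y_c$, and
\begin{equation}
|y_r-y_c|\le y_r^+-y_r^-\le\lambda^{-r}\ln\frac{(1-q_*)(1-B_*^2)}{q_*B_*^2}.
\label{main}
\end{equation}
\end{theorem}

For the $\pm J$ model $dy/dp\ge6\sqrt3$, so the error in $p$ is at most the right-hand side of Eq.~(\ref{main}) divided by $6\sqrt3$.

The second theorem identifies $y_c$ with the transition in the bulk.
Fix both terminal spins of $\Gamma_r$ to $+1$, and let $m_r$ be the mean of $\E\langle\sigma_v\rangle$ over the $2N^r$ ends $v$ of its bonds.
The magnetization, the correlation length and the dimension are
\begin{equation}
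m=\lim_{r\to\infty}m_r,\qquad
\xi^{-1}=-\lim_{r\to\infty}b^{-r}\ln q_r,\qquad d=\frac{\ln N}{\ln b}.
\end{equation}

\begin{theorem}\label{T2}
These limits exist. The correlation length is finite for $y<y_c$, and $m>0$ if and only if $y>y_c$.
There are positive constants $c,C,\beta_1,\beta_2$ such that, for all sufficiently small $\epsilon>0$,
\begin{equation}
c\,\epsilon^{-2/d}\le\xi(y_c-\epsilon)\le C\epsilon^{-\ln b/\ln\lambda},\qquad
c\,\epsilon^{\beta_1}\le m(y_c+\epsilon)\le C\epsilon^{\beta_2}.
\label{power}
\end{equation}
For a distribution of $J_j$ with $y\le y_c$, the magnetization vanishes at every temperature.
\end{theorem}

\section{Contribution of a single bond}
We call a coupling $K$ \emph{symmetric} if its distribution has the form ${\rm e}^{K}\nu(dK)$ with an even measure $\nu$.
Equivalently, given $|t|$, the variable $t=\tanh K$ equals $\pm|t|$ with probabilities $(1\pm|t|)/2$.
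This is the Nishimori condition, and it implies $\E\,{\rm e}^{-2K}=1$.

Consider any finite graph with $V$ sites and independent symmetric couplings, not necessarily identically distributed.
The gauge transformation $K_j\to K_js_j$ gives the standard identity\cite{HNbook}
\begin{equation}
\E\,\Phi(\{K_j\})=\E\big\langle\Phi(\{K_js_j\})\big\rangle
\label{gauge}
\end{equation}
for bounded $\Phi$.
Indeed, after averaging over all gauge transformations, both sides become the integral of $2^{-V}Z\langle\Phi(\{K_js_j\})\rangle$ against $\prod_j\nu_j(dK_j)$, where $Z$ is the partition function.
Taking $\Phi$ to be a function of $\langle S\rangle$ shows that every $K^{(r)}$ is symmetric.

We describe a symmetric coupling by the even function
\begin{equation}
Q(a)=\E\,\frac{(1-a^2)t^2}{1-a^2t^2},\qquad -1<a<1 .
\end{equation}
It is the $\chi^2$ information of the associated binary channel at input bias $a$, a quantity of the kind used to compare channels in information theory.\cite{MP}
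The three averages in Eq.~(\ref{three}) are
\begin{equation}
q=Q(0),\qquad
1-H=\frac1{\ln2}\int_0^1\frac{Q(a)\,da}{1+a},\qquad
1-B=\frac2\pi\int_0^1\frac{Q(a)\,da}{\sqrt{1-a^2}} .
\label{rep}
\end{equation}
To see this, average over the sign of $t$. This gives $q=\E t^2$, $(1-H)\ln2=\sum_{n\ge1}\E t^{2n}/[2n(2n-1)]$ and $B=\E\sqrt{1-t^2}$.
The first integral is evaluated by expansion in $t^2$, and the second by the substitution $a=\sin\vartheta$.

On $[0,1)$ the function $Q$ is nonincreasing.
The two weights in Eq.~(\ref{rep}) are probability densities, the first decreasing and the second increasing.
Hence $q\ge1-H\ge\int_0^1Q\,da\ge1-B$. Together with Jensen's inequality, this gives
\begin{equation}
1-q\le H\le B\le\sqrt{1-q}.
\label{compare}
\end{equation}

Next put $\phi_a(t)=t/(1+at)$. Averaging over the sign of $t$, we find
\begin{equation}
\E\,\phi_a=\frac{Q(a)}{1+a},\qquad
\sum_\pm\frac{1\pm a}{2}\,\E\,\phi_{\pm a}^2=\frac{Q(a)}{1-a^2},
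\label{phi1}
\end{equation}
and therefore
\begin{equation}
\sum_\pm\frac{1\pm a}{2}\,\Var\,\phi_{\pm a}=\frac{Q(a)\{1-Q(a)\}}{1-a^2}.
\label{phi2}
\end{equation}

We now select a bond $j$ of the graph, whose coupling has the function $Q$, and allow $S$ to be the product of any two spins.
Let $\langle\cdots\rangle_j$ be the thermal average without this bond, and define
\begin{equation}
a_j=\langle s_j\rangle_j,\qquad
C_j=\langle Ss_j\rangle_j-\langle S\rangle_j\langle s_j\rangle_j,\qquad
w_j=\frac{C_j^2}{1-a_j^2}\ge0 .
\end{equation}
These quantities do not depend on $K_j$. Since ${\rm e}^{K_js_j}\propto1+t_js_j$, we have
\begin{equation}
\langle S\rangle=\langle S\rangle_j+C_j\,\phi_{a_j}(t_j).
\label{cavity}
\end{equation}
Let $\Var_j$ be the variance over $K_j$ with the other couplings fixed. Then
\begin{align}
\E\langle S\rangle&=\E\langle S\rangle_j+\E\big[w_j\,Q(a_j)\big],\label{mean}\\
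\E\,\Var_j\langle S\rangle&=\E\big[w_j\,Q(a_j)\{1-Q(a_j)\}\big].\label{var}
\end{align}
To prove these identities, we apply Eq.~(\ref{gauge}) to the graph without the bond $j$.
The gauge transformation sends $(C_j,a_j)$ to $(Ss_jC_j,s_ja_j)$.
By Eq.~(\ref{phi1}), the average of the last term of Eq.~(\ref{cavity}) is
\begin{equation}
\E\,\frac{C_jQ(a_j)}{1+a_j}
=\E\Big[C_jQ(a_j)\Big\langle\frac{Ss_j}{1+a_js_j}\Big\rangle_j\Big]
=\E\Big[C_jQ(a_j)\frac{\langle S(s_j-a_j)\rangle_j}{1-a_j^2}\Big],
\end{equation}
which gives Eq.~(\ref{mean}).
Similarly, $\E[C_j^2\,\Var_j\phi_{a_j}]=\E[C_j^2\langle\Var_j\phi_{s_ja_j}\rangle_j]$.
Since $s_j=\pm1$ has thermal probability $(1\pm a_j)/2$, Eq.~(\ref{phi2}) gives Eq.~(\ref{var}).

Equation (\ref{mean}) also holds for $t_j=1$ and $Q=1$, which corresponds to identifying the two ends of the bond.
Two known facts follow.
First, $\E\langle S\rangle$ does not increase when a bond is deleted, and does not decrease when two sites are identified. These are the Griffiths inequalities on the Nishimori line.\cite{MNC,Kit}
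Second, since $Q(a_j)\le q$, the average does not decrease if we contract the bond with probability $q$ and delete it otherwise.
Doing so for each bond of the cell in turn, we obtain the information-percolation bound\cite{AB,PW}
\begin{equation}
q_{r+1}\le f(q_r).
\label{perc}
\end{equation}

\section{Differential inequality}
The same weight $w_j$ appears in Eqs.~(\ref{mean}) and (\ref{var}).
We use this fact to bound the response to a change of $y$ from below by the sample-to-sample fluctuations.

Let $Q_r$ be the function $Q$ of $K^{(r)}$.
We have $0<Q_r(a)<1$, since $K^{(r)}$ is finite and is positive when all bare couplings are positive.
We prove that, for all $y$, $a$ and $r$,
\begin{equation}
\frac{\partial Q_r(a)}{\partial y}\ge g_r\,Q_r(a)\{1-Q_r(a)\},\qquad
g_r=\prod_{k=0}^{r-1}\Lambda(B_k).
\label{diff}
\end{equation}
Without the factors $\Lambda$, this is the counterpart of the Moore--Shannon inequality $q(1-q)f'\ge f(1-f)$.\cite{MS}
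The idea of controlling a product $q(1-q)$ by the Efron--Stein inequality was used by Reeves and Pfister for Reed--Muller codes.\cite{RP}

Derivatives may be taken inside all averages below.
For the $\pm J$ model the averages are finite sums.
For the Gaussian model $y$ enters only through the density of the bare couplings, so that $\partial_yQ_r(a)$ is bounded uniformly in $a$ and locally uniformly in $y$.

\subsection{Auxiliary bond and initial step}
Fix $a$, and join the terminals of $\Gamma_r$ by an additional bond whose $\tanh K$ equals $\alpha=\pm a$ with probabilities $(1\pm a)/2$.
This coupling is symmetric and does not depend on $y$.
Write $M=\langle S\rangle$ for the resulting system.
It is equivalent to two parallel bonds, and the bond $K^{(r)}$ has $a_j=\alpha$ and $w_j=1-a^2$.
Equations (\ref{mean}) and (\ref{var}) become
\begin{equation}
\E M=a^2+(1-a^2)Q_r(a),\qquad
\E\,\Var(M|\alpha)=(1-a^2)Q_r(a)\{1-Q_r(a)\}.
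\end{equation}
Thus Eq.~(\ref{diff}) is equivalent to
\begin{equation}
\partial_y\E M\ge g_r\,\E\,\Var(M|\alpha).
\label{diff2}
\end{equation}

Let $r=0$, so that $g_0=1$.
For the $\pm J$ model, $Q_0/(1-Q_0)=(1-a^2){\rm e}^y$, and Eq.~(\ref{diff}) holds with equality.
For the Gaussian model, $M=\tanh(K+\tanh^{-1}\alpha)$, and
\begin{equation}
\partial_\kappa\E M=\E\Big[\partial_KM+\frac12\partial_K^2M\Big]
=\E\big[(1-M^2)(1-M)\big]=\E(1-M^2)^2 .
\end{equation}
The last equality uses Eq.~(\ref{gauge}).
The Gaussian Poincar\'e inequality gives $\E\,\Var(M|\alpha)\le\kappa\,\E(1-M^2)^2$.
Since $\partial_y=\kappa\partial_\kappa$, Eq.~(\ref{diff2}) follows.

\subsection{One step of renormalization}
Suppose that Eq.~(\ref{diff}) holds at step $r$ for all $a$.
Let $M$ now refer to $\Gamma_{r+1}$, regarded as the cell with independent copies $K_1,\dots,K_N$ of $K^{(r)}$, together with the auxiliary bond.
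We differentiate with respect to the distribution of one bond at a time.
Equation (\ref{mean}), the induction hypothesis and Eq.~(\ref{var}) give
\begin{equation}
\partial_y\E M=\sum_{j=1}^N\E\big[w_j\,(\partial_yQ_r)(a_j)\big]
\ge g_r\sum_{j=1}^N\E\,\Var_jM .
\label{step}
\end{equation}
It therefore suffices to prove, for each fixed value of $\alpha$, that
\begin{equation}
\sum_{j=1}^N\E\,\Var_jM\ge\Lambda(B_r)\,\Var\,M .
\label{gain}
\end{equation}
In the rest of this section all averages are taken at fixed $\alpha$.

We first show that $C_j$ cannot have an almost definite sign:
\begin{equation}
{\rm Prob}(C_j\le0)\ge\rho,\qquad {\rm Prob}(C_j\ge0)\ge\rho,\qquad
\rho=\frac14B_r^{2z-2}.
\label{sign}
\end{equation}
By (ii), the bond $j$ has an end $v$ that is not a terminal.
Let $I$ be the set of the other bonds at $v$, so that $|I|\le z-1$.
In the system without the bond $j$, reversing the couplings in $I$ amounts to reversing $\sigma_v$.
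This changes the sign of $s_j$ and leaves $S$ and the auxiliary bond unchanged. Hence it sends $C_j$ to $-C_j$.

Put $U=\exp(-\sum_{i\in I}K_i)$.
By symmetry of the couplings, their distribution multiplied by $U$ is invariant under this reversal.
Moreover, $\E U=B_r^{|I|}$ and $\E U^2=1$.
The events $C_j\le0$ and $C_j\ge0$ cover all cases and are exchanged by the reversal. The Cauchy--Schwarz inequality thus gives
\begin{equation}
\frac12B_r^{|I|}\le\E\big[U\,{\bf 1}(C_j\le0)\big]\le\sqrt{{\rm Prob}(C_j\le0)},
\end{equation}
and likewise for $C_j\ge0$. Since $B_r\le1$, this proves Eq.~(\ref{sign}).

Next, let $\tilde t_j$ be an independent copy of $t_j$.
By Eq.~(\ref{cavity}), the two corresponding values of $M$ differ by
\begin{equation}
\Delta=C_j\,\frac{t_j-\tilde t_j}{(1+a_jt_j)(1+a_j\tilde t_j)} .
\end{equation}
Fix $t_j$ and $\tilde t_j$, and let $\E'$ be the average over the other couplings.
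The denominator is positive, so each of the events $\Delta>0$ and $\Delta<0$ has probability at most $1-\rho$.
Writing $\Delta_\pm$ for the positive and negative parts, we obtain
\begin{equation}
(\E'\Delta)^2\le\max_\pm(\E'\Delta_\pm)^2\le(1-\rho)\,\E'\Delta^2 .
\end{equation}
Averaging over $t_j$ and $\tilde t_j$ and dividing by two gives
\begin{equation}
\Var\,\E(M|K_j)\le(1-\rho)\,\E\,\Var_jM .
\label{levelone}
\end{equation}

Finally, we use the orthogonal decomposition $M=\sum_{A\subset\{1,\dots,N\}}M_A$ of a function of independent variables.\cite{ES}
Here $M_A$ depends only on the couplings in $A$ and has zero mean in each of them.
With $v_A=\E M_A^2$,
\begin{equation}
\Var\,M=\sum_{|A|\ge1}v_A,\qquad
\sum_j\E\,\Var_jM=\sum_A|A|v_A,\qquad
\sum_j\Var\,\E(M|K_j)=\sum_{|A|=1}v_A .
\end{equation}
Comparing coefficients and using Eq.~(\ref{levelone}), we find
\begin{equation}
2\,\Var\,M\le\sum_j\big\{\E\,\Var_jM+\Var\,\E(M|K_j)\big\}
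\le(2-\rho)\sum_j\E\,\Var_jM .
\end{equation}
This is Eq.~(\ref{gain}), because $2/(2-\rho)=\Lambda(B_r)$.
The induction is complete.

\section{Location of the multicritical point}
We need one more estimate, a Peierls bound of the type familiar from the theory of topological codes.\cite{DKLP}
In a spin configuration of the cell with $S=-1$, the bonds with $s_j=-1$ contain a minimal separating set $\gamma$.
Reverse all spins that $\gamma$ separates from L.
This gives $S=+1$ and multiplies the Boltzmann factor by $\prod_{j\in\gamma}{\rm e}^{2K_j}$.
For fixed $\gamma$ the map is injective, so
${\rm e}^{-2K^{(r+1)}}\le\sum_\gamma\prod_{j\in\gamma}{\rm e}^{-2K_j}$.
Taking square roots term by term and averaging, we obtain
\begin{equation}
B_{r+1}\le W(B_r).
\label{peierls}
\end{equation}

\emph{Proof of Theorem \ref{T1}.}
By Eqs.~(\ref{diff}) and (\ref{rep}), the continuous functions $q_r$, $1-H_r$ and $1-B_r$ are strictly increasing in $y$.
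We have $q_0\to0$ as $y\to-\infty$ and $B_0\to0$ as $y\to\infty$.
Equations (\ref{perc}), (\ref{peierls}) and (\ref{compare}) then show that all three functions run from $0$ to $1$.
Thus $y_r^-$, $y_r$ and $y_r^+$ exist and are unique.
At $y_r$, Eq.~(\ref{compare}) gives $q_r\ge1/2\ge q_*$ and $B_r\ge1/2\ge B_*$. Hence $y_r^-\le y_r\le y_r^+$.

If $y<y_r^-$, then $q_r<q_*$.
By Eqs.~(\ref{perc}) and (\ref{admissible}), the sequence $q_k$ decreases for $k\ge r$. Its limit satisfies $q\le f(q)$ and is therefore zero.
If $y>y_r^+$, then $B_r<B_*$.
Since $W(B)/B^2$ is nondecreasing, Eq.~(\ref{peierls}) gives
\begin{equation}
B_{k+1}\le B_k^2/B_*\qquad(k\ge r),
\label{square}
\end{equation}
so $B_k$ decreases to zero and $q_k\to1$.
These two observations also show that $y_r^-\le y_{r+1}^-$ and $y_{r+1}^+\le y_r^+$.

For $y\le y_r^+$ we therefore have $B_k\ge B_*$ for all $k\le r$.
Equation (\ref{diff}) at $a=0$ becomes
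\begin{equation}
\frac{d}{dy}\ln\frac{q_r}{1-q_r}\ge\lambda^r\qquad(y\le y_r^+).
\label{slope}
\end{equation}
At $y_r^-$ we have $q_r=q_*$, and at $y_r^+$ we have $q_r\le1-B_*^2$ by Eq.~(\ref{compare}).
Integrating Eq.~(\ref{slope}) between these points gives the bound on $y_r^+-y_r^-$ in Eq.~(\ref{main}).
The nested intervals thus shrink to one point $y_c$.
Every $y\ne y_c$ lies outside one of them, and $y_c$ lies in all of them. This proves (a) and (b). \hfill$\square$

\medskip
For a self-dual cell $f(1/2)=1/2$, and $f$ has no other fixed point in $(0,1)$.\cite{MS}
We may then take $q_*=1/2$.
The equation $\E\tanh K^{(r)}=1/2$ therefore gives lower bounds that increase to the exact multicritical point.

As an example, consider the $\pm J$ model on the Wheatstone bridge, the self-dual cell with $b=2$.
Here $z=3$ and $W(B)=2B^2+2B^3$, so we may take $B_*=(\sqrt3-1)/2$.
With $\theta=2p-1$, we have $q_0=\theta^2$ and $B_0=\sqrt{1-\theta^2}$.
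Summing over the four frustration patterns of the two triangles gives
\begin{equation}
q_1=\sum_\pm\frac{\theta^4(1\pm\theta)^2}{1\pm2\theta^3+\theta^4},\qquad
B_1=\frac{1-\theta^2}{4}\Big\{2(1+\theta^2)+\sum_\pm\sqrt{(1+\theta^2)^2\pm4\theta^3}\Big\}.
\end{equation}
The resulting enclosures are $0.853<p_c<0.966$ for $r=0$ and $0.877<p_c<0.942$ for $r=1$.
They are consistent with the estimate $0.8915(6)$ of Ref.~\onlinecite{ONB}.
The guaranteed rate for this cell is only $\lambda\approx1.002$, which we have not tried to optimize.
The enclosures themselves do not depend on $\lambda$.

\section{Critical behavior}
We now prove Theorem \ref{T2}. Throughout, $\epsilon=|y-y_c|$, and constants depend only on the cell and the model.

We first show that the flow cannot leave the critical region too quickly, following the idea of Chayes, Chayes, Fisher and Spencer.\cite{CCFS}
Regard a sample as the list of bond signs in the $\pm J$ model, and as the list of couplings in the Gaussian model.
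Let $F$ be a function of the sample, with $|F|\le1$, that is multiplied by $S$ under gauge transformations.
Equation (\ref{gauge}) gives $\E F=\E[F\langle S\rangle]$, and hence
\begin{equation}
\E(1-F)^2=1-q_r+\E(F-\langle S\rangle)^2 .
\end{equation}
Thus $1-q_r$ is the minimum of $\E(1-F)^2$ over a class of functions that does not depend on $y$.
It follows that $|q_r(y)-q_r(y_c)|$ is at most four times the total variation distance between the two sample distributions.
Their relative entropy is $O(N^r\epsilon^2)$, so Pinsker's inequality bounds this distance by $O(N^{r/2}\epsilon)$.
By Theorem \ref{T1}(a), for small $\epsilon$ there is an integer $r_1=2\log_N(1/\epsilon)+O(1)$ such that
\begin{equation}
q_r\ge\frac{q_*}{2},\qquad B_r\ge1-q_r\ge\frac{B_*^2}{2}\qquad(r\le r_1).
\label{stay}
\end{equation}

\emph{Correlation length.}
Let $D$ be the number of self-avoiding paths between the terminals of the cell.
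Deleting all bonds outside a shortest path gives $q_{r+1}\ge q_r^b$.
Equation (\ref{perc}) gives $q_{r+1}\le Dq_r^b$, and hence $Dq_{r+1}\le(Dq_r)^b$.
The two sequences in
\begin{equation}
-b^{-r}\ln(Dq_r)\le\xi^{-1}\le-b^{-r}\ln q_r
\label{xi}
\end{equation}
are therefore monotone and have the common limit $\xi^{-1}$.
The right inequality at $r=r_1$ gives $\xi\ge c\,\epsilon^{-2/d}$.
For $y<y_c$, integrating Eq.~(\ref{slope}) from $y$ to $y_c$ gives $q_r\le B_*^{-2}\exp(-\lambda^r\epsilon)$.
Take the first $r$ with $\lambda^r\epsilon\ge1+\ln(D/B_*^2)$.
The left inequality of Eq.~(\ref{xi}) then gives $\xi\le b^r$, which proves finiteness and the upper bound in Eq.~(\ref{power}).

\emph{Upper bound on the magnetization.}
Fixing both terminal spins is equivalent to identifying the terminals and measuring $\sigma_v\sigma_{\rm L}$, so the monotonicity statements of Sec.~III apply.
Identifying all sites of the outermost cell gives $m_{r+1}\le m_r$. Hence $m$ exists.

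Regard $\Gamma_{r+2}$ as $\Gamma_2$ with a copy of $\Gamma_r$ on each of its $N^2$ bonds.
By (ii), each bond of $\Gamma_1$ touches at most one terminal, and the cell that replaces it has a bond not touching that terminal.
Thus $\Gamma_2$ has a bond $e$ that touches neither terminal.
Merge the two ends of $e$ into one site $u$, and identify all other sites of $\Gamma_2$ with L.
For $v$ in the copy on $e$, the correlation factorizes into independent factors,
$\langle\sigma_v\sigma_{\rm L}\rangle=\langle\sigma_v\sigma_u\rangle\tanh K$.
Here $K$ is a sum of at most $N^2$ independent copies of $K^{(r)}$.
It is symmetric, and Eq.~(\ref{compare}) gives $\E\tanh K\le1-B_r^{2N^2}$.
In every other copy the mean magnetization is at most $m_r$. Consequently,
\begin{equation}
m_{r+2}\le\big(1-N^{-2}B_r^{2N^2}\big)\,m_r .
\end{equation}
For $y\le y_c$ we have $B_r\ge B_*$ for all $r$, so $m=0$.
For $y>y_c$, Eq.~(\ref{stay}) shows that $m$ is exponentially small in $r_1$. This is the bound $m\le C\epsilon^{\beta_2}$.

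\emph{Lower bound on the magnetization.}
Every site $v$ of $\Gamma_r$ is joined to a terminal by a chain of sublattices in series, which contains at most $N$ copies of $\Gamma_k$ for each $k<r$ and meets the terminals only at its end.
This follows by induction.
If $v$ lies in the copy on the bond $j$ of the outermost cell, first join it to an end of $j$ inside that copy.
By (i), this end is joined to a terminal by a path in the cell that does not use $j$.
Deleting all bonds outside the chain gives
\begin{equation}
m_r\ge\prod_{k<r}q_k^N .
\end{equation}
Let $y>y_c$, so that $q_k\ge q_*$ for all $k$.
The constant $B_*/2$ also satisfies Eq.~(\ref{admissible}).
Applying Theorem \ref{T1} with this constant, we find an integer $r_2$ with $B_{r_2}\le B_*/2\le1/4$, where $r_2=O(\ln(1/\epsilon))$ for small $\epsilon$.
By Eq.~(\ref{square}), $B_k$ is at least halved at each later step.
Hence $\prod_{k\ge r_2}q_k\ge1-\sum_{k\ge r_2}B_k\ge1/2$.
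We conclude that $m\ge(q_*^{r_2}/2)^N>0$, which gives $m\ge c\,\epsilon^{\beta_1}$.

\emph{Other temperatures.}
The last assertion follows from Nishimori's inequality.\cite{HN81}
Let $F$ be the thermal average of $\sigma_v$ at any temperature, in the same sample and with the same boundary condition.
Equation (\ref{gauge}) gives $|\E F|=|\E[F\langle\sigma_v\rangle]|\le(\E\langle\sigma_v\rangle)^{1/2}$.
The magnetization of $\Gamma_r$ at that temperature is therefore at most $\sqrt{m_r}$ in absolute value. \hfill$\square$

\section{Many-body interactions}
Theorem \ref{T1} extends to cells with many-body interactions, including gauge models.
Let the bond variables $s=(s_1,\dots,s_N)$ range over a subgroup $\mathcal C$ of $\{\pm1\}^N$, and let $S:\mathcal C\to\{\pm1\}$ be a nontrivial homomorphism.
The recursion is
\begin{equation}
\tanh K^{(r+1)}=\frac{\sum_{s\in\mathcal C}S(s)\exp(\sum_jK_js_j)}{\sum_{s\in\mathcal C}\exp(\sum_jK_js_j)},
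\label{code}
\end{equation}
where the $K_j$ are independent copies of $K^{(r)}$.
In place of (i)--(iii), assume that $S$ differs from every $s_j$ as a function on $\mathcal C$, and that every $s$ with $S(s)=-1$ has $|s|\ge2$ negative entries.
Put $z=N$ and $W(B)=\sum_{S(s)=-1}B^{|s|}$.
Let $f(q)$ be the probability that the conditions $s_j=1$ on the retained bonds force $S=1$.
The assumptions give $f(q)=O(q^2)$ and $W(B)=O(B^2)$.

With these definitions Theorem \ref{T1} holds as stated. Its proof used the graph in three places.

First, Sec.~III holds with $\mathcal C$ as the gauge group.
Contracting a bond means restricting to the subgroup $s_j=1$, and a bond with $s_j$ identically equal to one has no effect.
Since $S$ is a product of some of the $s_j$, the high-temperature expansion shows that positive couplings still give $\langle S\rangle>0$.

Second, Eq.~(\ref{peierls}) follows by bounding the partition function at $S=+1$ from below by the term $s=(1,\dots,1)$.

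Third, we need a reversal that proves Eq.~(\ref{sign}).
Let $Z_{\pm\pm}$ be the partition functions without the bond $j$ at fixed $(S,s_j)$.
The sign of $C_j$ is that of $Z_{++}Z_{--}-Z_{+-}Z_{-+}$, and so does not depend on the auxiliary bond.
Choose $h\in\mathcal C$ with $S(h)h_j=-1$.
Reversing the couplings in $I=\{i\ne j:h_i=-1\}$ reverses this sign, and $|I|\le N-1$. The rest of the argument is unchanged.

Consider now a CSS quantum code with one logical qubit and distance at least two.
Take $\mathcal C$ to be the group of bit-flip patterns with trivial syndrome, and let $S=-1$ on those that flip the logical qubit.
The two assumptions above say that neither type of logical operator has weight one.
For independent bit flips of probability $1-p$, Eq.~(\ref{code}) describes the optimal decoder of the concatenated code.\cite{Poulin,English}
Its failure probability at level $r$ is $(1-\E|\tanh K^{(r)}|)/2$, and $q_r\le\E|\tanh K^{(r)}|\le\sqrt{q_r}$.
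Every such code therefore has a single threshold.
The failure probability tends to $0$ for $p>p_c$ and to $1/2$ for $1/2<p<p_c$, and Eq.~(\ref{conj}) locates $p_c$ with error $O(\lambda^{-r})$.

\section{Discussions}
We have proved that the equation proposed in Ref.~\onlinecite{ONB} gives the exact multicritical point of the quenched system in the limit of many renormalization steps.
The error is at most a negative power of the linear size $b^r$, and each step supplies a rigorous enclosure.
For a mutually dual pair, the two multicritical points are determined separately.

Duality plays no part in the convergence.
The value $1/2$ in Eq.~(\ref{conj}) can be replaced by any $H_*\in(0,1)$, provided that we choose $q_*\le1-H_*$ and $B_*\le H_*$.
Our theorem thus does not explain why the value suggested by duality is already so accurate at $r=0$ and $r=1$.
Nor does it show that the critical flow converges to a unique fixed distribution, or determine the exact exponents.

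Two classes of lattices remain outside the result.
The first consists of cells containing bonds that are never renormalized, for which Ref.~\onlinecite{ONB} points out the possibility of a fixed line.
The second consists of regular lattices.
On any finite graph with bare couplings, Eq.~(\ref{step}) and the ordinary Efron--Stein inequality still give $dq/dy\ge q(1-q)$ for the averaged correlation $q$ of two spins.
The additional factor at each scale, however, relies on a block entering through a single coupling, as in Eq.~(\ref{cavity}).
A similar gain for blocks with many boundary spins would be a natural step toward a convergence proof for the schemes of Refs.~\onlinecite{O09} and \onlinecite{OJ}.

\begin{thebibliography}{99}
\bibitem{HN81}H. Nishimori, Prog. Theor. Phys. {\bf 66}, 1169 (1981).
\bibitem{HNbook}H. Nishimori, {\em Statistical Physics of Spin Glasses and Information Processing: An Introduction} (Oxford Univ. Press, Oxford, 2001).
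\bibitem{NN}H. Nishimori and K. Nemoto, J. Phys. Soc. Jpn. {\bf 71}, 1198 (2002).
\bibitem{MNN}J.-M. Maillard, K. Nemoto and H. Nishimori, J. Phys. A {\bf 36}, 9799 (2003).
\bibitem{TSN}K. Takeda, T. Sasamoto and H. Nishimori, J. Phys. A {\bf 38}, 3751 (2005).
\bibitem{BO}A. N. Berker and S. Ostlund, J. Phys. C {\bf 12}, 4961 (1979).
\bibitem{HB}M. Hinczewski and A. N. Berker, Phys. Rev. B {\bf 72}, 144402 (2005).
\bibitem{ONB}M. Ohzeki, H. Nishimori and A. N. Berker, Phys. Rev. E {\bf 77}, 061116 (2008).
\bibitem{NO}H. Nishimori and M. Ohzeki, arXiv:0911.5561.
\bibitem{O09}M. Ohzeki, Phys. Rev. E {\bf 79}, 021129 (2009).
\bibitem{OJ}M. Ohzeki and J. L. Jacobsen, J. Phys. A {\bf 48}, 095001 (2015).
\bibitem{WDZ}Z.-Q. Wan, X.-D. Dai and G.-Y. Zhu, arXiv:2511.02907.
\bibitem{MT}R. Mukherjee and S. Trebst, arXiv:2607.18374, and references therein.
\bibitem{CE}P. Collet and J.-P. Eckmann, Commun. Math. Phys. {\bf 93}, 379 (1984).
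\bibitem{Pei}Y. R. Pei, arXiv:2609.38220.
\bibitem{Kam}S. O. Kamphorst, J. Stat. Phys. {\bf 45}, 369 (1986); see also the account in Sec.~1.1 of Ref.~\onlinecite{Pei}.
\bibitem{MS}E. F. Moore and C. E. Shannon, J. Franklin Inst. {\bf 262}, 191 (1956).
\bibitem{MP}A. Makur and Y. Polyanskiy, IEEE Trans. Inf. Theory {\bf 64}, 5704 (2018).
\bibitem{MNC}S. Morita, H. Nishimori and P. Contucci, J. Phys. A {\bf 37}, L203 (2004).
\bibitem{Kit}H. Kitatani, J. Phys. Soc. Jpn. {\bf 78}, 044714 (2009).
\bibitem{AB}E. Abbe and E. Boix-Adser\`a, Ann. Appl. Probab. {\bf 30}, 1066 (2020).
\bibitem{PW}Y. Polyanskiy and Y. Wu, arXiv:1806.04195.
\bibitem{RP}G. Reeves and H. D. Pfister, IEEE Trans. Inf. Theory {\bf 70}, 920 (2024).
\bibitem{ES}B. Efron and C. Stein, Ann. Statist. {\bf 9}, 586 (1981).
\bibitem{DKLP}E. Dennis, A. Kitaev, A. Landahl and J. Preskill, J. Math. Phys. {\bf 43}, 4452 (2002).
\bibitem{CCFS}J. T. Chayes, L. Chayes, D. S. Fisher and T. Spencer, Phys. Rev. Lett. {\bf 57}, 2999 (1986).
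\bibitem{Poulin}D. Poulin, Phys. Rev. A {\bf 74}, 052333 (2006).
\bibitem{English}L. H. English, H. Luo, Y. Wang, B. Srivastava, S. D. Bartlett and D. J. Williamson, arXiv:2607.21160.
\end{thebibliography}
\end{document}
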